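\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The limit shape of many excited random walks]{The limit shape of many excited random walks on $\Z^d$, with an explicit formula in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $k$ random walks on $\Z^d$, $d\ge2$, which start at the origin and share one supply of cookies. Every cookie pushes to the right, and the moment at which it is eaten may depend on the jumps made from its site, as in the ``have your cookie and eat it'' environment. Let $\delta$ be the expected total drift per site. We prove that the set of visited sites, scaled by $(k/\delta)^{1/(d-1)}$, converges as $k\to\infty$ to a finger-shaped domain which depends only on $d$. The local times converge to the Green function of this domain. In the plane, the domain is $\{e^{-\pi y_1}<2\cos\pi y_2,\ |y_2|<\frac12\}$. A further walk, released among the leftover cookies, converges to an obliquely reflected Brownian motion.
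\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, with $e_1$ pointing to the right. A \emph{cookie rule} is a function which assigns a number in $[0,\frac1d]$ to each finite sequence of unit lattice vectors, including the empty sequence. Attach IID rules $\{\beta_x\}_{x\in\Z^d}$ to the sites, and place $k$ walkers at the origin. The walkers move one at a time. If the earlier jumps from $x$, made by any of the walkers, were $\xi_1,\dots,\xi_j$, then the next jump $\xi$ from $x$ has the law
$$
P(\xi=\pm e_1)=\frac1{2d}\pm\frac12\beta_x(\xi_1,\dots,\xi_j),\qquad P(\xi=\pm e_i)=\frac1{2d},\quad i\ge2 .
$$
Thus $\beta_x$ is the drift supplied by the cookie currently lying at $x$, and a cookie eaten by one walker is lost to the others. Let $\delta$ denote the expected sum of all the drifts which a site would supply if it were visited forever.

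The excited random walk of Benjamini and Wilson \cite{BW} has drift $\frac{2p-1}d$, with $p>\frac12$, on the first jump from each site and none afterward. In Pinsky's ``have your cookie and eat it'' environment \cite{P}, introduced for $d=1$, the same drift persists until the first jump to the left from the site. For this rule $\delta=\frac{2p-1}{1-p}$ in every dimension.

In one dimension, $\delta$ governs the process. For cookies indexed by the number of visits, Zerner \cite{Z1} proved that a single walker is transient if and only if $\delta>1$. Basdevant and Singh \cite{BS} proved, for finite deterministic stacks, that its speed is positive if and only if $\delta>2$. Pinsky found the corresponding thresholds $p=\frac23$ and $p=\frac34$ for his rule. He also computed the speed and the escape probability for part of the range of $p$, and Carper \cite{C} recently extended these formulas to the whole range. Kosygina and Peterson \cite{KP} treated Markovian stacks.

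Walkers which live on the leftovers of their predecessors already appear in \cite{Z1}. Amir and Orenshtein \cite{AO} studied them under the name \emph{excited mob}. They showed that for bounded, weakly elliptic IID stacks on $\Z$, the $k$-th walker is transient to the right if and only if $\delta>k$, and has positive speed if and only if $\delta>k+1$.

For $d\ge2$ these thresholds disappear. A single excited random walk is ballistic and satisfies a central limit theorem, however weak the cookies are \cite{BR}, \cite{MPRV}. No formula is known for its speed or variance, and $\delta$ has no distinguished role; see the survey \cite{KZ}.

In this paper we study the excited mob in dimensions $d\ge2$. We show that when $k$ is large, $\delta$ is again the only parameter which matters, and that the behavior of the walkers can be computed. They clear out a half-infinite finger whose cross section has asymptotic area $k/\delta$. After scaling, the finger is the same for all the rules we consider, and in the plane it is given by an elementary formula.

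We fix some notation. From now on $d\ge2$, and points are written $x=(x_1,x')$. Generate in advance, independently for each $x$, the sequence $\xi_{x,1},\xi_{x,2},\dots$ of jumps to be made from $x$. Set
$$
\beta_{x,j}=\beta_x(\xi_{x,1},\dots,\xi_{x,j-1}),\qquad \delta(x)=\sum_{j\ge1}\beta_{x,j},\qquad m(x)=\sup\{j:\beta_{x,j}>0\}.
$$
Then $\delta=E\delta(0)$. A site is \emph{exhausted} once $m(x)$ jumps have been made from it. Throughout, we assume that for some $b>0$,
\begin{equation}\label{A}
\beta_{0,1}\ge b\ \text{ a.s.}\qquad\text{and}\qquad Ee^{b\,m(0)}<\infty .
\end{equation}
Both examples above satisfy \eqref{A} for $p\in(\frac12,1)$. So do bounded IID stacks of cookies of the above form whose first drift is bounded away from zero.

We begin with a lemma which shows that the order of the moves is immaterial. Call an order \emph{fair} if every walker moves infinitely often.

\begin{lemma}\label{order}
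The total number $u_k(x)$ of jumps from $x$ is the same for all fair orders. Almost surely, $\sum_{x:\,x_1\le n}u_k(x)<\infty$ for all $n$. In particular, every walker is transient to the right.
\end{lemma}

The limit shape comes from an obstacle problem. For a positive measure $\mu$, call $V$ a \emph{supersolution for $\mu$} if $V\ge0$ and $\Delta V\le1-\mu$ in the sense of distributions. We always use the version of $V$ which differs from a quadratic by a superharmonic function. Let $\lambda$ be length measure on the half-axis $\{te_1:t\ge0\}$. Let $\nu$ be the unit mass at the origin, and let $\Gamma$ be the Newtonian kernel, $\Delta\Gamma=-\nu$. Let $a$ be the radius of the ball of volume one in $\R^{d-1}$.

\begin{proposition}\label{domain}
There is a smallest supersolution $W$ for $\lambda$ on $\R^d$. Let $\cD=\{W>0\}$ and $U=\partial_1W$. Then $\Delta W=\one_\cD-\lambda$, and
$$
\cD=\{y:\ |y'|<a,\ y_1>\psi(|y'|)\},
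$$
where $\psi:[0,a)\to\R$ is continuous and nondecreasing, $\psi(0)<0$ and $\psi(a-)=\infty$. The function $U$ is continuous away from the origin, positive in $\cD$ and zero outside $\cD$, and
\begin{equation}\label{dam}
\Delta U=\partial_1\one_\cD-\nu .
\end{equation}
\end{proposition}

In particular, $U$ is the Green function of $\cD$ with pole at the origin. Our main result is the following. Define
$$
r=r_k=(k/\delta)^{\frac1{d-1}} .
$$

\begin{theorem}\label{shape}
There is a $c=c(d)>0$ with the following property. For every $L>0$ and every compact $K\subset\cD$, almost surely, for all large $k$:
\begin{enumerate}
\item[i.] every site in $rK$ is exhausted by the $k$ walkers;
\item[ii.] every site $x$ with $x_1\le Lr$ which is ever visited lies within distance $r^{1-c}$ of $r\cD$;
\item[iii.] for all $x$ with $|x|\ge r^{1-c}$ and $x_1\le r^{1+c}$,
$$
\Big|\frac{u_k(x)}{2d\delta r}-U\Big(\frac xr\Big)\Big|\le r^{-c}.
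$$
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.} Zerner \cite{Z2} proved that one walker on a strip is transient exactly when $\delta$ times the width exceeds one. Heuristically, the critical cross section for $k$ walkers is then $k/\delta$. Theorem \ref{shape} says that unconfined walkers carve out a tube of just this cross section.

\medskip
In the plane everything is explicit.

\begin{theorem}\label{plane}
Let $d=2$, so that $r=k/\delta$. Then $a=\frac12$,
$$
\psi(t)=-\frac1\pi\log(2\cos\pi t),\qquad U(y)=-\frac1{2\pi}\log\big|1-e^{-\pi(y_1+iy_2)}\big|\quad\text{for } y\in\cD .
$$
In particular, almost surely,
$$
\lim_{k\to\infty}\frac1k\min\{x_1:u_k(x)>0\}=-\frac{\log2}{\pi\delta}.
$$
\end{theorem}

\noindent{\bf Remark 2.} The boundary curve is known in geometry as the grim reaper. Up to scaling, it is also the profile of a Saffman--Taylor finger \cite{ST}.

\medskip
A single ballistic walker covers a distance of order $r$ in a time of order $r$. A member of the mob needs, on average, a time of order $r^2$.

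\begin{corollary}\label{time}
Almost surely,
$$
\lim_{L\to\infty}\lim_{k\to\infty}\frac1{kr^2}\sum_{x:\,x_1\le Lr}u_k(x)=\frac{da^2}{d+1}.
$$
\end{corollary}

Finally we describe an individual path. After the $k$ walkers have run forever, release one more walker $\{X_n\}$ from the origin, and let $Z^k(t)=r^{-1}X_{\lfloor dr^2t\rfloor}$. Let $B=(B_1,B')$ be a standard Brownian motion in $\R^d$. Up to the time at which $|B'|$ reaches $a$, define
\begin{equation}\label{Z}
Z(t)=B(t)+e_1\max_{s\le t}\big(\psi(|B'(s)|)-B_1(s)\big)^+ .
\end{equation}

\begin{theorem}\label{path}
Let $0<a'<a$, and stop $Z^k$ and $Z$ when their distance from the line $\R e_1$ reaches $a'$. Then $Z^k$ converges in distribution to $Z$ as $k\to\infty$.
\end{theorem}

\noindent{\bf Remark 3.} The process $Z$ is Brownian motion in $\cD$, reflected in the direction $e_1$. Since $\psi(a-)=\infty$, it escapes to infinity in finite time. It may be compared with Brownian motion perturbed at its extrema, the limit of recurrent excited random walks on $\Z$ \cite{DK}. In both cases the drift acts only at the edge of the cleared region.

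\medskip
\noindent{\bf Remark 4.} The proofs use in an essential way that the drifts are parallel and nonnegative. We claim nothing for cookies of both signs. We have not tried to optimize $c$.

\medskip
Several of our tools have precedents. We represent local times through the lattice Green function and control the error by Freedman's inequality. Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} do the same for a single walk excited toward the origin, and they also use a crossing estimate. Our crossing estimate must allow a walker to travel along tracks cleared by the others. Obstacle problems for lattice growth models were developed by Levine and Peres \cite{LP}. Equation \eqref{dam} is the dam problem of filtration theory, and integrating it along $e_1$ to obtain an obstacle problem is Baiocchi's transformation \cite{Ba}.

Lemma \ref{order} is proved in section 2, and Proposition \ref{domain} and Theorem \ref{plane} in section 3. Section 4 contains two a priori estimates. Theorem \ref{shape} and Corollary \ref{time} are proved in section 5, and Theorem \ref{path} in section 6.

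\section{A Least Action Principle and the Proof of Lemma \ref{order}}

Let $t$ count the jumps of all the walkers together, and let $\ell_t(x)$ be the number of jumps from $x$ among the first $t$. For $f:\Z^d\to\{0,1,\dots,\infty\}$, let
$$
If(x)=\#\{(y,j):1\le j\le f(y),\ y+\xi_{y,j}=x\}.
$$
The number of walkers at $x$ at time $t$ is $k\one_0(x)+I\ell_t(x)-\ell_t(x)$. The following principle is standard; it goes back to \cite{DF}.

\begin{lemma}\label{action}
If $f\ge k\one_0+If$, then $\ell_t\le f$ for all $t$, whatever the order of the moves.
\end{lemma}

\begin{proof}
If $\ell_t\le f$ and there is a walker at $x$, then $\ell_t(x)<k\one_0(x)+I\ell_t(x)\le f(x)$. Now use induction on $t$.
\end{proof}

For a fair order, each arrival is followed by a departure, so $\ell_\infty=k\one_0+I\ell_\infty$. Lemma \ref{action} then shows that $\ell_\infty$ is the same for all fair orders. This is the first assertion of Lemma \ref{order}. The lemma also gives $u_k\le u_{k+1}$.

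From now on we use the following order. In \emph{round} $n=1,2,\dots$, the walkers are taken in turn, and each is moved until it reaches the hyperplane $\{x_1=n\}$. Every round ends almost surely, because the first coordinate of a walker dominates a lazy symmetric random walk. Let $T_n$ be the time at which round $n$ ends.

Let $X^i_t$ be the position of walker $i$, and let $D_t(x)=\sum_{j\le\ell_t(x)}\beta_{x,j}$. By \eqref{A},
\begin{equation}\label{Dbounds}
b\,\one_{\{\ell_t(x)>0\}}\le D_t(x)\le\delta(x)\le m(x).
\end{equation}
Write
$$
\cL f(x)=\frac1{2d}\sum_{|e|=1}\big(f(x+e)-f(x)\big),\qquad \nabla_1f(x)=\frac{f(x+e_1)-f(x-e_1)}2 .
$$
In the filtration generated by all the rules and the first $t$ jumps,
\begin{equation}\label{dynkin}
\sum_{i=1}^kf(X^i_t)-kf(0)=\sum_x\ell_t(x)\cL f(x)+\sum_xD_t(x)\nabla_1f(x)+M^f_t,
\end{equation}
where $M^f$ is a martingale. Its predictable quadratic variation is at most $\sum_x\ell_t(x)\max_{|e|=1}|f(x+e)-f(x)|^2$.

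Let $n$ be a large parameter. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$. We write $X\lesssim Y$ if $X\le(\log n)^CY$ for large $n$. Constants $C$ may depend on $d$ and on the law of the rules. We use the following three bounds, each for at most polynomially many choices at once.

\smallskip
(a) W.o.p., $m(x)\le(\log n)^2$. This follows from \eqref{A}.

\smallskip
(b) For deterministic coefficients $c_x$, w.o.p.\ $|\sum_xc_x(\delta(x)-\delta)|\le(\log n)^2(\sum_xc_x^2)^{1/2}$. This is Bernstein's inequality.

\smallskip
(c) Let $M$ be a martingale starting from zero, with increments bounded by $C$ and predictable quadratic variation $Q$. W.o.p., $|M_t|\le(\log n)^2(1+\sqrt{Q_t})$ for all $t\le n^2$. To see this, apply Freedman's inequality \cite{F},
$$
P(|M_t|\ge x\text{ and }Q_t\le q\text{ for some }t)\le2\exp\Big(-\frac{x^2}{2q+2Cx}\Big),
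$$
with $q=1,2,4,\dots$.

\smallskip
Let $g$ be the Green function of simple random walk if $d\ge3$, and minus its potential kernel if $d=2$. Then $\cL g=-\one_0$. By \cite[Theorems 4.3.1 and 4.4.4]{LL}, $g(x)=2d\,\Gamma(x)+O(|x|^{-d})$, up to an additive constant when $d=2$. With $\br x=1+|x|$, the first and second differences of $g$ are therefore $O(\br x^{1-d})$ and $O(\br x^{-d})$. Taking $f=g(\cdot-z)$ in \eqref{dynkin} gives
\begin{equation}\label{green}
\ell_t(z)=kg(z)-\sum_ig(X^i_t-z)+\sum_xD_t(x)\nabla_1g(x-z)+M_t(z).
\end{equation}
By (c), w.o.p., for all $t\le n^2$ and $|z|\le n^3$,
\begin{equation}\label{greenM}
|M_t(z)|\lesssim1+\Big(\sum_x\ell_t(x)\br{x-z}^{2-2d}\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{horizon}
Uniformly in $k\le n^{1/10}$, w.o.p.\ $T_n\le n^{7/4}$, and no walker visits $\{x_1\le n/2\}$ during round $n$.
\end{lemma}

\begin{proof}
Let $t=T_n\wedge n^2$, $A=\{x:\ell_t(x)>0\}$ and $\ell^*=\max\ell_t$. Take $f(x)=x_1$ in \eqref{dynkin}. By \eqref{Dbounds} and (c),
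$$
b|A|\le kn+|M^f_t|\lesssim kn .
$$
Next, $\sum_{x\in A}\br{x-z}^{1-d}\le C|A|^{1/d}$ and $\sum_{x\in A}\br{x-z}^{2-2d}\lesssim1$. So \eqref{green}, \eqref{greenM} and (a) give $\ell^*\lesssim k+|A|^{1/2}+\sqrt{\ell^*}$, and hence $\ell^*\lesssim(kn)^{1/2}$. Therefore
$$
t\le|A|\,\ell^*\lesssim(kn)^{3/2}\le n^{33/20},
$$
which proves the first claim.

By (c), the martingale part of the first coordinate of each walker is $\lesssim n^{7/8}$ in absolute value up to time $T_n$. Each walker starts round $n$ at level $n-1$, and its drift is nonnegative. This proves the second claim.
\end{proof}

The rest of Lemma \ref{order} follows from Lemma \ref{horizon} and the Borel--Cantelli lemma. \hfill$\square$

\section{Proofs of Proposition \ref{domain} and Theorem \ref{plane}}

We use the following fact from the theory of partial balayage \cite{GS}. If $\mu$ is a finite positive measure which has compact support and is singular with respect to Lebesgue measure, then it has a smallest supersolution $W_\mu$, and $\Delta W_\mu=\one_{\{W_\mu>0\}}-\mu$.

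\medskip
\noindent{\bf Proof of Proposition \ref{domain}.}
Let $W_\infty$ be the radial function on $\R^{d-1}$ which vanishes for $|y'|\ge a$ and satisfies $\Delta W_\infty=\one_{\{|y'|<a\}}-\nu$. It is positive for $|y'|<a$. By the minimum principle in this ball, it is the smallest supersolution for $\nu$ on $\R^{d-1}$. Regarded as a function on $\R^d$, it is a supersolution for $\lambda$.

Let $\lambda_n$ be the restriction of $\lambda$ to $\{y_1\le n\}$. The functions $W_{\lambda_n}$ increase with $n$ and lie below every supersolution for $\lambda$. Their limit $W\le W_\infty$ is thus the smallest supersolution for $\lambda$, and $\Delta W=\one_\cD-\lambda$. The set $\cD$ is open. The integrals of $W$ over unit balls are bounded. By interior estimates, $W$ is therefore $C^1$ off the half-axis, with bounded gradient outside any tube around the half-axis.

For $t>0$, $W(\cdot+te_1)$ is a supersolution for $\lambda$. Hence $W$ is nondecreasing in $y_1$. By uniqueness, $W$ is radial in $y'$. For $t>0$, let $W^*$ be the reflection of $W$ in $\{y_2=t\}$. The function which equals $W$ on $\{y_2\le t\}$ and $\min(W,W^*)$ on $\{y_2>t\}$ is a supersolution for $\lambda$, by the pasting lemma for superharmonic functions. So $W\le W^*$ on $\{y_2>t\}$. It follows that $W$ is nonincreasing in $|y'|$.

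As $y_1\to\infty$, $W$ increases to a supersolution for $\nu$ on $\R^{d-1}$, which must be $W_\infty$. As $y_1\to-\infty$, $W$ decreases to a compactly supported subharmonic function of $y'$, which must be zero. The latter convergence is uniform, by the gradient bound.

Suppose that $y\in\cD$ and $y_1<-2$. Then $W-\frac1{2d}|\cdot-y|^2$ is harmonic in $\cD\cap B(y,1)$, positive at $y$ and nonpositive on $\partial\cD$. So $W\ge\frac1{2d}$ somewhere on $\partial B(y,1)$. This shows that $\cD$ is bounded on the left. Thus $\cD$ has the stated form, with $\psi$ finite, nondecreasing and right continuous on $[0,a)$.

Differentiating the equation for $W$ gives \eqref{dam}. The measure $U\ge0$ has total mass $\int W_\infty<\infty$. Interior $W^{1,p}$ estimates for \eqref{dam} show that
\begin{equation}\label{holder}
\text{$U-\Gamma$ on $\{|y|\le2\}$, and $U$ on $\{|y|\ge1\}$, are uniformly $\tfrac12$-H\"older}.
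\end{equation}
In particular $U$ is large near the origin, so $0\in\cD$. Hence $\cD$ contains a tube around the half-axis. Outside $\cD$, the function $W$ is $C^1$ and attains its minimum, so $U=0$ there. In the connected set $\cD\setminus\{0\}$, $U$ is harmonic and not identically zero, hence positive. We also record that, for all small $s$,
\begin{equation}\label{Wlip}
W(y)\le Cs\quad\text{if }\operatorname{dist}(y,\cD^c)\le2s .
\end{equation}

Finally, set $\psi=\infty$ on $[a,\infty)$, and suppose that $\psi(t-)<\psi(t)$ for some $t\in(0,a]$. Take $y$ with $|y'|=t$ and $\psi(t-)<y_1<\psi(t)$. Near $y$, the domain $\cD$ coincides with the cylinder of radius $t$, so $\partial_1\one_\cD=0$ and $U$ is harmonic there. But $U\ge0$, $U(y)=0$, and $U$ is positive at points arbitrarily close to $y$. This contradicts the minimum principle. So $\psi$ is continuous and $\psi(a-)=\infty$. \hfill$\square$

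\medskip
\noindent{\bf Proof of Theorem \ref{plane}.}
Write $z=y_1+iy_2$ and $\zeta=1-e^{-\pi z}$. Let
$$
\tilde\cD=\{|y_2|<\tfrac12,\ e^{-\pi y_1}<2\cos\pi y_2\}.
$$
The map $z\mapsto\zeta$ takes $\tilde\cD$ conformally onto the unit disc and fixes the origin. Let $\tilde U=-\frac1{2\pi}\log|\zeta|$ in $\tilde\cD$, and $\tilde U=0$ elsewhere. The derivative of $-\frac1{2\pi}\log\zeta$ with respect to $z$ is $\frac12(1-\zeta^{-1})$. On $\partial\tilde\cD$, where $|\zeta|=1$, this gives
$$
|\nabla\tilde U|^2=\tfrac12(1-\operatorname{Re}\zeta)=\partial_1\tilde U .
$$
The measures $\Delta\tilde U+\nu$ and $\partial_1\one_{\tilde\cD}$ are carried by $\partial\tilde\cD$. Their densities with respect to arc length are $|\nabla\tilde U|$ and $\partial_1\tilde U/|\nabla\tilde U|$, so they are equal.

It follows that $\tilde W(y)=\int_{-\infty}^{y_1}\tilde U(t,y_2)\,dt$ satisfies $\Delta\tilde W=\one_{\tilde\cD}-\lambda$. Hence $\tilde W\ge W$. On the other hand, $\tilde W-W$ is bounded and subharmonic in $\tilde\cD$, and nonpositive on $\partial\tilde\cD$. Since $\tilde\cD$ lies in a strip, $\tilde W\le W$. This identifies $\psi$ and $U$. The last assertion follows from Theorem \ref{shape}, since $\psi(0)=-\frac1\pi\log2$. \hfill$\square$

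\section{Two A Priori Estimates}

In this section and the next, $k$ is large, $N=k^{10}$, and ``w.o.p.''\ and $\lesssim$ refer to $n=N$. Write
$$
u=\ell_{T_N},\qquad D=D_{T_N},\qquad X^i=X^i_{T_N},\qquad A=\{x:u(x)>0\}.
$$
Apply Lemma \ref{horizon} to all $n\ge N$. W.o.p.,
\begin{equation}\label{reduce}
T_N\le N^2,\qquad A\subset[-N^2,N^2]^d,\qquad u_k=u\ \text{ on }\{x_1\le N/2\}.
\end{equation}
So it suffices to study $u$. Recall that $k=\delta r^{d-1}$, and let
$$
\phi(z)=1+(r/\br z)^{d-2}.
$$

\begin{lemma}\label{apriori}
W.o.p., $u(z)\lesssim r\phi(z)$ and $|M_{T_N}(z)|\lesssim\sqrt{r\phi(z)}$ for all $|z|\le N^3$.
\end{lemma}

\begin{proof}
Let $h=r\vee\max(u/\phi)$. Splitting the sum at $|x|=|z|/2$ shows that $\sum_{x\in A}\phi(x)\br{x-z}^{2-2d}\lesssim\phi(z)$. By \eqref{greenM},
\begin{equation}\label{Mh}
|M_{T_N}(z)|\lesssim\sqrt{h\phi(z)} .
\end{equation}
It remains to show that $h\lesssim r$.

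For an integer $\rho\le N^3$, let $S(\rho)$ be the maximum of $\sum D(x)$ over slabs $\{j\le x_1<j+\rho\}$. Fix such a slab meeting $A$. Choose a nondecreasing function $f$ of $x_1$, with increments at most one and oscillation at most $3\rho$, such that $\nabla_1f=1$ on the slab and $|\cL f|\le1/\rho$. We can take $f$ locally constant outside a union of six slabs of width $\rho$.

Let $\tau$ be the number of jumps from this union. We have $\phi\le2$ outside $B(0,r)$, and $\sum_{|x|\le r}\phi(x)\le Cr^d$. So \eqref{Dbounds} gives $\tau\le Ch(S(\rho)+r^d)$. By \eqref{dynkin} and (c), the sum of $D$ over the slab is at most
$$
3k\rho+\frac\tau\rho+(\log N)^2(1+\sqrt\tau)\le4k\rho+\frac{2\tau}\rho .
$$
Hence $S(\rho)\le4k\rho+\frac{Ch}\rho(S(\rho)+r^d)$. For $\rho\ge2Ch$ we can absorb $S(\rho)$ on the left. Since $r^d=kr/\delta$ and $S$ is nondecreasing, we obtain
$$
S(\rho)\le Ck(\rho+h)\quad\text{for all }\rho\le N^3 .
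$$
Now sum over dyadic annuli around $z\in A$, using (a) for the small ones:
$$
\sum_xD(x)\br{x-z}^{1-d}\lesssim\sum_{\rho=2^j\le CN^2}\rho^{1-d}\min\big(\rho^d,k(\rho+h)\big)\lesssim(kh)^{1/d}.
$$
For the last step, split the sum at $\rho=(kh)^{1/d}$, which is at least a constant times $r$.

In \eqref{green}, the term $-\sum_ig(X^i-z)$ is nonpositive if $d\ge3$, and is $\lesssim k=\delta r$ if $d=2$. Also $|kg(z)|\lesssim r\phi(z)$. With \eqref{Mh}, we get $h\lesssim r+(r^{d-1}h)^{1/d}+\sqrt h$. Thus $h\lesssim r$.
\end{proof}

The next lemma says that where the local times are small, the walkers cannot travel far in any direction other than $e_1$.

\begin{lemma}\label{crossing}
For each $\alpha>0$ there is a $J$ with the following property. Let $h,w,R\in[1,N]$ satisfy $w\le R$ and $w^2\ge k^\alpha hR$. Let $F\subset\R^d$ be a deterministic closed set such that
$$
0\in F,\qquad F+te_1\subset F\ \text{ for }t\ge0,\qquad\{x_1\ge R\}\subset F\subset\{x_1\ge-R\}.
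$$
Then w.o.p., if $u\le h$ outside $F$, every site of $A$ is within distance $Jw$ of $F$.
\end{lemma}

\begin{proof}
Let $F_j=\{x:\operatorname{dist}(x,F)\le jw\}$ and $a_j=|A\setminus F_j|$. Only boundedly many $j$ will be used. At most $ha_j$ jumps are made from outside $F_j$.

A \emph{$j$-trip} of a walker begins when it steps out of $F_j$, unless it is already on such a trip, and ends when it next enters $F_{j-1}$. Let $n_j$ be the total number of $j$-trips up to time $T_N$. All these trips are completed, because the walkers finish in $F$.

Each $(j+2)$-trip is preceded by a passage from the walker's last visit to $F_{j+1}$ to the complement of $F_{j+2}$. These passages are disjoint, and their jumps are made from outside $F_j$. A displacement in the direction $e_1$ does not increase the distance to $F$. So during a passage the martingale part of the walker's position moves by at least $w$. By Azuma's inequality, w.o.p.\ the martingale part of each walker moves by $\lesssim\sqrt t$ in any $t$ consecutive jumps among its first $N^2$. Therefore
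\begin{equation}\label{nj}
n_{j+2}\,w^2\lesssim ha_j .
\end{equation}

The first jump from each site of $A\setminus F_{j+2}$ belongs to a $(j+2)$-trip and has drift at least $b$. All other drifts are nonnegative. Each trip increases the first coordinate by at most $CR$, and the trips contain at most $ha_j$ jumps in all. Whether a jump belongs to a trip is known before it is made. Applying (c) to the first coordinates of these jumps, and then using \eqref{nj}, we get
$$
a_{j+2}\lesssim Rn_{j+2}+1+\sqrt{ha_j}\lesssim k^{-\alpha}a_j+1+\sqrt{ha_j}.
$$
Since $\sqrt{ha_j}\le k^{-\alpha/2}a_j+k^{\alpha/2}h$, it follows that for large $k$,
$$
a_{j+2}\le k^{-\alpha/3}a_j+k^{2\alpha/3}h .
$$
As $a_0\le N^2=k^{20}$, we have $a_j\le2k^{2\alpha/3}h$ for some $j$ depending only on $\alpha$. The hypotheses give $h\le k^{-\alpha}w$. So \eqref{nj} yields $n_{j+2}\lesssim k^{-4\alpha/3}$, that is, $n_{j+2}=0$.
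\end{proof}

\section{Proof of Theorem \ref{shape}}

We use the parameters
$$
\theta=r^{\frac1{100d}},\qquad\sigma=\theta^{-\frac1{10d}},\qquad s=\theta^{-3},\qquad\rho=\theta^3s^{-d}.
$$
All statements below hold w.o.p. By the Borel--Cantelli lemma, they then hold almost surely for all large $k$.

By Lemma \ref{apriori}, we may apply Lemma \ref{crossing} with $F=\{x_1\ge-r\}$, $h=r\theta^{1/4}$ and $w=R=r\theta^{1/2}$. This gives
\begin{equation}\label{left}
A\subset\{x_1\ge-\theta r\}.
\end{equation}

\medskip
\noindent{\it Step 1. Removing the noise.}
Let $\Lambda=[-N^3,N^3]^d\cap\Z^d$, and let $H$ be the set of sites $z\in[-2N^2,2N^2]^d$ with $z_1\le N/2$. Define
$$
\chi(x)=1-\frac{\delta(x)-D(x)}\delta,\qquad
v(z)=kg(z)-\sum_ig(X^i-z)+\delta\sum_{x\in\Lambda}\chi(x)\nabla_1g(x-z).
$$
Then $\chi\le1$, with equality at exhausted sites, and $|\chi|\lesssim1$ on $\Lambda$. We have $D(x)=\delta\chi(x)+(\delta(x)-\delta)$. So \eqref{green}, (b) and Lemma \ref{apriori} give the first of the two relations
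\begin{equation}\label{uv}
|u-v|\lesssim\sqrt{r\phi},\qquad \cL v=\delta\nabla_1\chi-k\one_0\qquad\text{on }H.
\end{equation}
The second follows from $\cL g=-\one_0$. By the bounds on the differences of $g$, the increments of $v-kg$ between neighbors in $H$ are $\lesssim1$. In particular, for $z\in H$ with $|z|\ge\sigma r$, and for its neighbors $z+e\in H$,
\begin{equation}\label{outside}
|u(z)-v(z)|\le r^{3/5},\qquad|v(z+e)-v(z)|\le\theta^{1/10}.
\end{equation}

Now let $|z|\le2\sigma r$, and let $z^*=\lceil4\sigma r\rceil e_1$. By the asymptotics of $g$, the difference $k(g(z)-g(z^*))$ is at least a constant times $r\phi(z)$. The function $v-kg$ changes by $\lesssim\sigma r$ between $z^*$ and $z$, and $v(z^*)\ge-r^{3/5}$. So $v(z)$ is at least a constant times $r\phi(z)$. With \eqref{uv}, this gives a $c_0>0$ such that
\begin{equation}\label{core}
u(z)\ge c_0r\quad\text{and}\quad v(z)\ge c_0r\qquad\text{for }|z|\le2\sigma r .
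\end{equation}
From \eqref{outside}, \eqref{core} and (a), we obtain two facts on $H$:
\begin{equation}\label{solid}
\begin{aligned}
&\text{$\min(v,c_0r)$ changes by at most $\theta^{1/10}$ between neighbors;}\\
&\text{if $v(z)\ge2r^{3/5}$, then $\chi(z)=1$.}
\end{aligned}
\end{equation}

Let $v^*=\max(v,3r^{3/5})$. At interior points of $H$,
\begin{equation}\label{subharm}
0\le v^*-v\le4r^{3/5},\qquad \cL v^*\ge-k\one_0 .
\end{equation}
The first bound holds because $v\ge-r^{3/5}$. For the second, if $v(z)\le3r^{3/5}$, then $v^*$ has a minimum at $z$. Otherwise \eqref{solid} gives $\chi(z\pm e_1)=1$, and so $\cL v^*(z)\ge\cL v(z)=-k\one_0(z)$.

\medskip
\noindent{\it Step 2. Smoothing.}
Let $\kappa$ be a smooth probability density supported in the unit ball, and let $\kappa_s=s^{-d}\kappa(\cdot/s)$. For a function $f$ on $\Z^d$, set
$$
\bar f(y)=r^{-d}\sum_xf(x)\,\kappa_s\Big(y-\frac xr\Big),\qquad\text{and let}\qquad U_k=\frac{\bar u}{2d\delta r}.
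$$
We consider only points $y$ with $|y_1|\le\rho$ and $|y'|_\infty\le N^2/r+\rho$. The sites involved are then interior points of $H$. Note that $\bar1=1+O((rs)^{-1})$.

Let $[f]$ be the average of $|f|$ over $B(ry,2sr)$. Summation by parts and Taylor's formula give
$$
\overline{\cL f}=\frac{\Delta\bar f}{2dr^2}+O\Big(\frac{[f]}{r^3s^3}\Big),\qquad
\overline{\nabla_1f}=\frac{\partial_1\bar f}r+O\Big(\frac{[f]}{r^2s^2}\Big),\qquad
|\Delta\bar f|\le\frac{C[f]}{s^2}.
$$
Also $[\phi]\le Cs^{-d}$. Smooth \eqref{uv} and multiply by $r/\delta$. Since $kr^{-d}=\delta/r$, we obtain
\begin{equation}\label{eqU}
\Delta U_k=\partial_1\bar\chi-\kappa_s+O(r^{-1/3}).
\end{equation}
Here the largest error comes from replacing $v$ by $u$, and is $\lesssim r^{-1/2}s^{-d-2}$. In the same way, \eqref{subharm} gives $\Delta U_k\ge-\kappa_s-O(r^{-1/3})$; the additional error is $O(r^{-2/5}s^{-2})$. Comparing with \eqref{eqU}, we find that $\bar\chi$ is almost monotone:
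\begin{equation}\label{mono}
\partial_1\bar\chi\ge-O(r^{-1/3}).
\end{equation}

Suppose that $U_k(y)\ge\theta^{-2}$. Then $u\ge\delta r\theta^{-2}$ at some site of $B(ry,sr)$. By \eqref{outside} and \eqref{core}, $\min(v,c_0r)\ge\frac\delta2r\theta^{-2}$ at that site. Since $\theta^{1/10}s=o(\theta^{-2})$, \eqref{solid} shows that $\chi=1$ on all of $B(ry,sr)$. Thus
\begin{equation}\label{wet}
\bar\chi(y)=1+O(r^{-1/3})\quad\text{whenever }U_k(y)\ge\theta^{-2}.
\end{equation}

By \eqref{left}, $U_k$ vanishes near the hyperplane $\{y_1=-2\theta\}$. The sites which contribute to $\bar\chi$ there have $\chi(x)=1-\delta(x)/\delta$. Apply (b) at the points of $r^{-1}\Z^d$ next to this hyperplane, and use $|\nabla\bar\chi|\lesssim1/s$ between them. This gives
\begin{equation}\label{dry}
\bar\chi(-2\theta,y')=O(r^{-1/3}).
\end{equation}

\medskip
\noindent{\it Step 3. The obstacle problem.}
For $y_1\ge-2\theta$, let
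$$
W_k(y)=\int_{-2\theta}^{y_1}U_k(t,y')\,dt\ge0,\qquad\lambda_s=\lambda*\kappa_s,\qquad W_s=W*\kappa_s .
$$
Integrate \eqref{eqU} in $y_1$, and use \eqref{dry} and $\rho r^{-1/3}\le r^{-1/4}$. The result is $\Delta W_k=\bar\chi-\lambda_s+O(r^{-1/4})$. Since $\chi\le1$,
\begin{equation}\label{super}
\Delta W_k\le1-\lambda_s+O(r^{-1/4}).
\end{equation}
If $W_k(y)>\theta^{-2}(y_1+2\theta)$, then $U_k(t,y')\ge\theta^{-2}$ for some $t\le y_1$. So \eqref{wet} and \eqref{mono} give
\begin{equation}\label{sub}
\Delta W_k(y)\ge1-\lambda_s(y)-O(r^{-1/4})\quad\text{if }W_k(y)>\theta^{-2}(y_1+2\theta).
\end{equation}

We claim that
\begin{equation}\label{Wclose}
|W_k(y^0)-W_s(y^0)|\le C/\theta\qquad\text{if }-2\theta\le y^0_1\le\theta\text{ and }|(y^0)'|_\infty\le N^2/r .
\end{equation}
Fix a smooth, compactly supported $q\ge0$ on $\R^{d-1}$ with $\Delta q\le-2d-1$ for $|y'|\le a+1$. Let $p(y)=|y-y^0|^2+q(y')$. Then $\Delta p\le-1$ for $|y'|\le a+1$, and $\Delta p\le C$ everywhere. On the cylinder
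$$
\Omega=\{-2\theta\le y_1\le\rho,\ |y'-(y^0)'|\le\rho\}
$$
consider the smooth functions
$$
f_+=W_k-\theta^{-2}(y_1+2\theta)-W_s-\frac p\theta,\qquad f_-=W_s-C_1s-W_k-\frac p\theta,
$$
where $C_1$ is the constant in \eqref{Wlip}. Both are nonpositive on $\partial\Omega$. Indeed, $W_k=W_s=0$ on the left face. On the rest of the boundary, $p/\theta\ge\rho^2/(4\theta)$, while $W_k$ and $W_s$ are $\lesssim\rho s^{-d}=\rho^2/\theta^3$.

Suppose that $f_+$ has a positive maximum at an interior point. Then \eqref{sub} applies at that point, and
$$
\Delta f_+\ge1-\one_\cD*\kappa_s-\frac{\Delta p}\theta-O(r^{-1/4}).
$$
The right side is at least $\theta^{-1}-O(r^{-1/4})$ if $|y'|\le a+1$, and at least $1-O(\theta^{-1})$ otherwise. In both cases it is positive, which is impossible at a maximum.

Suppose that $f_-$ has a positive maximum at an interior point $y$. Then $W_s(y)>C_1s$, so $B(y,s)\subset\cD$ by \eqref{Wlip}. Hence $\Delta W_s(y)=1-\lambda_s(y)$ and $|y'|\le a$. By \eqref{super}, $\Delta f_-(y)\ge\theta^{-1}-O(r^{-1/4})>0$, which is again impossible. Thus $f_\pm(y^0)\le0$, and \eqref{Wclose} follows.

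\medskip
\noindent{\it Step 4. Conclusion.}
Let $x$ be a site with $|x|\ge2\sigma r$ and $x_1\le\theta r/2$, and let $y=x/r$. We show that
\begin{equation}\label{pointwise}
\Big|\frac{u(x)}{2d\delta r}-U(y)\Big|\le C\theta^{-1/4}.
\end{equation}
If $y_1<-2\theta$ or $|x'|_\infty>N^2$, both terms vanish. Otherwise, apply \eqref{Wclose} at $y$ and at $y+\theta^{-1/2}e_1$. It shows that the averages of $U_k$ and of $U*\kappa_s$ over the segment between these points differ by $O(\theta^{-1/2})$. By \eqref{outside}, the first average is $u(x)/(2d\delta r)+O(\theta^{-2/5})$. By \eqref{holder}, the second is $U(y)+O(\theta^{-1/4}+\sigma^{1-d}\theta^{-1/2})$. This proves \eqref{pointwise}. Together with \eqref{reduce}, it gives part (iii).

Since $U$ is bounded away from zero on $K$, \eqref{pointwise} and \eqref{core} show that $u$ is at least a constant times $r$ on $rK$. By (a), this gives part (i).

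For part (ii), let $F=r(\overline\cD\cup\{y_1\ge L+1\})$. By \eqref{pointwise}, $u\le h=Cr\theta^{-1/4}$ outside $F$. Apply Lemma \ref{crossing}, with $R$ a large constant times $r$ and $w=r\theta^{-1/10}$. Every site of $A$ is then within distance $Jr\theta^{-1/10}$ of $F$. A site with $x_1\le Lr$ is at distance at least $r$ from the half-space $\{x_1\ge(L+1)r\}$, so part (ii) follows. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{time}.}
By Lemma \ref{apriori}, the sites with $|x|\le r^{1-c}$ contribute $o(kr^2)$ to the sum. By parts (ii) and (iii) of Theorem \ref{shape}, the inner limit therefore equals $2d\int_{\{y_1\le L\}}U$. As $L\to\infty$, this tends to $2d\int W_\infty$. Integrating the equation for $W_\infty$ against $|y'|^2$ gives
$$
2(d-1)\int W_\infty=\int_{\{|y'|<a\}}|y'|^2\,dy'=\frac{d-1}{d+1}\,a^2 .
$$
\hfill$\square$

\section{Proof of Theorem \ref{path}}

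The additional walker uses the jumps $\xi_{x,j}$ with $j>u_k(x)$. Given the rules and the paths of the first $k$ walkers, these jumps have the law prescribed by the rules. This is clear at each finite time, and it passes to the limit because $u_k(x)$ is finite. The induction in Lemma \ref{action}, started from $u_k\le u_{k+1}$ and with $f=u_{k+1}$, shows that the additional walker visits only sites where $u_{k+1}>0$.

Fix $a''\in(a',a)$, a small $\epsilon>0$ and a large $L$. Apply part (i) of Theorem \ref{shape} to $k$ walkers and the compact set
$$
\{|y'|\le a'',\ \psi(|y'|)+\epsilon\le y_1\le L\},
$$
and apply part (ii) to $k+1$ walkers. Recall that $\psi$ is continuous and that $r_{k+1}/r_k\to1$. Let $\tau$ be the first time at which $|(Z^k)'|\ge a'$ or $Z^k_1\ge L-1$. With probability tending to one, up to time $\tau$,
\begin{equation}\label{skor}
\begin{aligned}
&Z^k_1\ge\psi(|(Z^k)'|)-\epsilon,\ \text{ and}\\
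&\text{the drift vanishes whenever }Z^k_1\ge\psi(|(Z^k)'|)+\epsilon .
\end{aligned}
\end{equation}

Write $Z^k=B^k+P^ke_1$, where $rP^k$ is the sum of the drifts used and $B^k$ is a martingale. Then $P^k$ is nondecreasing and $(Z^k)'=(B^k)'$. Let
$$
\tilde P^k(t)=\max_{s\le t}\big(\psi(|(B^k)'(s)|)-B^k_1(s)\big)^+ .
$$
The first line of \eqref{skor} gives $P^k\ge\tilde P^k-\epsilon$. The second, applied at the last jump at which $P^k$ increased, gives $P^k\le\tilde P^k+\epsilon+1/r$. So, with probability tending to one,
\begin{equation}\label{Pclose}
\sup_{t\le\tau}|P^k(t)-\tilde P^k(t)|\le2\epsilon .
\end{equation}

After time $\tau$, continue $B^k$ with the increments of an independent simple random walk, scaled in the same way. A jump with drift $\beta$ has a diagonal covariance matrix, with entries $\frac1d-\beta^2,\frac1d,\dots,\frac1d$. The predictable covariance of $B^k(t)$ therefore differs from $t$ times the identity by $O((1+P^k(t\wedge\tau))/r)$. This tends to zero in probability, because $P^k(t\wedge\tau)\le L+\sup_{s\le t}|B^k_1(s)|$. By the martingale invariance principle, $B^k$ converges in distribution to $B$.

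By \eqref{Pclose}, for $t\le\tau$ we have
$$
Z^k_1(t)\le2\sup_{s\le t}|B^k_1(s)|+\psi(a'')^++2\epsilon .
$$
The times at which $|(B^k)'|$ reaches $a'$ are tight. Hence the probability that $\tau$ is caused by $Z^k_1$ reaching $L-1$ tends to zero when first $k\to\infty$ and then $L\to\infty$. The map from $B$ to the stopped process \eqref{Z} is continuous at almost every Brownian path. Since $\epsilon$ is arbitrary, the theorem follows from \eqref{Pclose}. \hfill$\square$

\end{document}
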